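\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{indentfirst}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thrm}[prp]{Theorem}
\newtheorem{crll}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\omegone}{\Omega^{(1)}}
\newcommand{\tilpartial}{\widetilde{\partial}}

\begin{document}

\begin{center}
\textbf{\Large Closure of Hamiltonian multiforms from the chain rule}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
Caudrelier and Stoppato attached a Hamiltonian multiform $\Ham$ to a Lagrangian multiform $\Lag$ and showed that $d\Ham=-2d\Lag$ modulo the multiform Euler-Lagrange equations. We give a two-line proof: the relation is what the first variation formula becomes when $\delta$ is replaced by $d$. The chain rule takes the place of the Cartan calculus used in the original argument. We also construct, by integration by parts, the boundary form needed to define $\Ham$, so that no outside theorem is used. Two examples illustrate the result: the potential Korteweg-de Vries hierarchy, and a system in which neither form is closed.
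\end{abstract}

\section{Introduction}

Two lines of work meet in the theorem studied here. The first is the theory of \emph{Lagrangian multiforms}, begun by Lobb and Nijhoff \cite{LN} for lattice equations and later extended to hierarchies of differential equations, see e.g.\ \cite{Suris,SV,SNC} and, for recent developments, \cite{VV,Yanagida}. A hierarchy of $1+1$-dimensional field theories with times $x^1,\dots,x^n$ is encoded in one $2$-form
\begin{equation}\label{Lag}
\Lag=\sum_{i<j}L_{ij}\,dx^{ij}\,,\qquad dx^{ij}=dx^i\wedge dx^j\,,\qquad n>2\,.
\end{equation}
Its coefficients depend on the fields and finitely many of their derivatives, but not explicitly on the times. Asking the action to be critical on every surface leads to the \emph{multiform Euler-Lagrange equations} $\delta d\Lag=0$, where $d$ and $\delta$ are the horizontal and vertical differentials \cite{SV,Vthesis,SNC}. As in \cite{CS}, we take these as the equations of motion and use the following terminology.

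\begin{dfn}
The form \eqref{Lag} is a \emph{Lagrangian multiform} if it obeys the \emph{closure relation} $d\Lag=0$ on the equations of motion.
\end{dfn}

The second line is covariant Hamiltonian field theory, in the algebraic version of Dickey \cite{Dickey}. Caudrelier and Stoppato \cite{CS} carried it over to multiforms; see also \cite{CS2,Stoppato}. They choose a boundary form $\omegone$ such that $\delta\Lag+d\omegone$ vanishes on the equations of motion, and use it to define a \emph{Hamiltonian multiform} $\Ham$. Their central result \cite[Theorem 2.5]{CS} is that
\begin{equation}\label{main}
d\Ham=-2\,d\Lag\qquad\text{modulo the multiform Euler-Lagrange equations.}
\end{equation}

Their proof, the only one we know, is already short, but it rests on three auxiliary results. It introduces vertical vector fields $\tilpartial_1,\dots,\tilpartial_n$ and uses that contraction with each of them anticommutes with $d$. It then applies Cartan's formula for these vector fields, quoted from \cite[Corollary 19.2.11]{Dickey}. Finally, the existence of $\omegone$ is quoted from \cite{Vthesis,V}. We show that the first two results are not needed, and we prove the third directly.

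\begin{itemize}
\item We derive \eqref{main} by a \textbf{single substitution}, $\delta\to d$, in the first variation formula (Theorem \ref{closure}). The proof applies to every choice of $\omegone$, does not assume the closure relation, and gives $d\Ham+2d\Lag$ exactly, without imposing the equations of motion.
\item We construct a \textbf{boundary form} by integrating by parts in $x^1$ and then in $x^2$ (Proposition \ref{existence}). This shows that the definition of $\Ham$ is never empty. It is independent of the proof of \eqref{main}.
\end{itemize}

The idea behind the first point is the textbook proof of energy conservation, in which the Euler-Lagrange equations are multiplied by the velocities and summed. Its closest precedent for multiforms is the computation of $d\Lag$ for mechanical Lagrangian $1$-forms in \cite[Theorem 3]{Suris} and \cite[Section 3.4]{V}. Our substitution is the same map as the sum of contractions appearing in \cite{CS}, and the exact identity could also be obtained by keeping the remainder in their calculation. The simplification comes from recognising this sum as a substitution, whose effect can be read off from the chain rule. The second point is an elementary version of the classical exactness of the rows of the variational bicomplex \cite{Takens,Anderson,Dickey}, and we claim no novelty for it.

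Section \ref{Section:proof} fixes the notation and contains all the proofs. Sections \ref{Section:pKdV} and \ref{Section:nonclosed} contain the examples.

\section{Hamiltonian multiform, closure relation and boundary form}\label{Section:proof}

We recall the notation in Section \ref{varbi}, prove \eqref{main} in Section \ref{multiHam} and construct a boundary form in Section \ref{boundary}.

\subsection{The variational bicomplex and the chain rule}\label{varbi}

Consider fields $u^1,\dots,u^N$ and their jet variables $u^k_I$, where $I=(I_1,\dots,I_n)$ is a multi-index. The letter $v$ denotes any jet variable, and $\sum_v$ runs over all of them. Let $\A$ be the algebra of polynomials, or of smooth functions, each depending on finitely many jet variables. The total derivatives $\partial_i$ act on $\A$ by the chain rule, with $\partial_iu^k_I=u^k_{I+e_i}$ and $e_i$ the $i$-th unit multi-index.

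Forms are finite sums of exterior products of the symbols $\delta v$ and $dx^i$, with coefficients in $\A$. Those of degree $p$ in the $\delta v$ and $q$ in the $dx^i$ make up $\A^{(p,q)}$, and are called \emph{horizontal} if $p=0$. The odd derivations $d$ and $\delta$ annihilate $dx^i$, satisfy $d^2=\delta^2=d\delta+\delta d=0$, and act on $f\in\A$ by
\[
df=\sum_i\partial_if\,dx^i\,,\qquad \delta f=\sum_v\frac{\partial f}{\partial v}\,\delta v\,.
\]
Since nothing depends explicitly on the times, the chain rule for a horizontal form $\alpha$ reads
\begin{equation}\label{chain}
\delta\alpha=\sum_v\delta v\wedge\frac{\partial\alpha}{\partial v}\,,\qquad
d\alpha=\sum_v dv\wedge\frac{\partial\alpha}{\partial v}\,.
\end{equation}

A form $\beta\in\A^{(1,q)}$ has a unique expansion $\beta=\sum_v\delta v\wedge\beta_v$ with horizontal $\beta_v$. We may therefore \emph{substitute $dv$ for $\delta v$} in $\beta$, obtaining $\sum_v dv\wedge\beta_v$. By \eqref{chain}, this linear operation turns $\delta\alpha\wedge\gamma$ into $d\alpha\wedge\gamma$ for all horizontal $\alpha$ and $\gamma$.

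Let $\I\subseteq\A$ be the ideal generated by the coefficients of $\delta d\Lag$ and all their total derivatives. We write $\omega\approx\omega'$ when the coefficients of $\omega-\omega'$ lie in $\I$. The proofs use only that $\I$ is an ideal which contains the coefficients of $\delta d\Lag$ and is stable under the $\partial_i$. They therefore apply equally if $\approx$ is read as equality on a given solution, or on all solutions.

\subsection{The Hamiltonian multiform and its differential}\label{multiHam}

Let $\Lag$ be any form \eqref{Lag}. Given $\omegone\in\A^{(1,1)}$, define horizontal $1$-forms $p_v$ and horizontal $2$-forms $\E_v$ by
\begin{equation}\label{firstvar}
\omegone=\sum_v\delta v\wedge p_v\,,\qquad
\E:=\delta\Lag+d\omegone=\sum_v\delta v\wedge\E_v\,.
\end{equation}
We call $\omegone$ a \emph{boundary form} for $\Lag$ if $\E\approx0$. In \cite{CS}, the equations $\E=0$ are required to be equivalent to $\delta d\Lag=0$, so every choice made there is of this kind. The converse implication, from $\E=0$ to $\delta d\Lag=0$, is automatic because $d\E=-\delta d\Lag$.

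\begin{dfn}[{\cite[Definition 2.3]{CS}}]
The \textbf{Hamiltonian multiform} of the pair $(\Lag,\omegone)$ is
\begin{equation}\label{Ham}
\Ham=\sum_v dv\wedge p_v-\Lag\,.
\end{equation}
\end{dfn}

The first term is written in \cite{CS} as $\sum_jdx^j\wedge\tilpartial_j\lrcorner\,\omegone$. This is the same form, since by definition $\tilpartial_j\lrcorner\,\omegone=\sum_v(\partial_jv)\,p_v$.

\begin{thrm}\label{closure}
For every $\omegone\in\A^{(1,1)}$,
\begin{equation}\label{offshell}
d\Ham+2\,d\Lag=\sum_v dv\wedge\E_v\,.
\end{equation}
In particular, $d\Ham\approx-2\,d\Lag$ for every boundary form $\omegone$.
\end{thrm}

\begin{proof}
Expand $d\omegone$ in \eqref{firstvar} by the Leibniz rule, and then substitute $dv$ for $\delta v$:
\begin{align*}
\sum_v\delta v\wedge\E_v&=\delta\Lag-\sum_v\delta(dv)\wedge p_v-\sum_v\delta v\wedge dp_v\,,\\
\sum_v dv\wedge\E_v&=d\Lag-\sum_v d(dv)\wedge p_v-\sum_v dv\wedge dp_v\;=\;d\Lag+d(\Ham+\Lag)\,.
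\end{align*}
The last equality follows from $d(dv)=0$ and \eqref{Ham}.
\end{proof}

The degree of $\Lag$ played no role, so \eqref{offshell} also holds for $\Lag\in\A^{(0,q)}$ and $\omegone\in\A^{(1,q-1)}$ with any $q\ge1$. The theorem and the second line of its proof give the following.

\begin{crll}\label{cor}
For every boundary form,
\[
d\Lag\approx\sum_v dv\wedge dp_v\,,\qquad d\Ham\approx-2\sum_v dv\wedge dp_v\,.
\]
Thus $\Ham$ is closed on the equations of motion exactly when $\Lag$ is a Lagrangian multiform.
\end{crll}

For mechanical $1$-forms, the first formula is the one computed in \cite[Section 3.4]{V}.

\subsection{Construction of a boundary form}\label{boundary}

\begin{prp}\label{existence}
Every form \eqref{Lag} has a boundary form.
\end{prp}

\begin{proof}
We suppress the field index, which plays no part. Extend $\partial_i$ to $\A^{(1,0)}$ as a derivation with $\partial_i\delta u_I=\delta u_{I+e_i}$, so that $d\eta=-\sum_i\partial_i\eta\wedge dx^i$. Call $\eta=\sum_I\eta_I\,\delta u_I$ \emph{$i$-free} if $\eta_I=0$ whenever $I_i>0$. This property is preserved by $\partial_j$ for $j\ne i$. We use two observations.
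\begin{enumerate}
\item[(a)] \emph{Any $\eta$ can be written as $\partial_i\theta+\eta'$ with $\eta'$ $i$-free. If $\eta$ is $l$-free for some $l\neq i$, then $\theta$ and $\eta'$ can be taken $l$-free.} To see this, apply $f\,\delta u_{I+e_i}=\partial_i(f\,\delta u_I)-(\partial_if)\,\delta u_I$ repeatedly.
\item[(b)] \emph{If $\partial_i\eta\approx\zeta$ with $\zeta$ $i$-free, then $\eta\approx0$.} Indeed, the coefficient of $\delta u_{I+e_i}$ gives $\eta_I\approx-\partial_i\eta_{I+e_i}$ for all $I$. Hence $\eta_I\approx(-\partial_i)^m\eta_{I+me_i}$, which is zero for large $m$.
\end{enumerate}

Write $\omegone=\sum_j\theta_j\wedge dx^j$. Then $\E=\sum_{i<j}E_{ij}\wedge dx^{ij}$, where
\[
E_{ij}=\delta L_{ij}-\partial_i\theta_j+\partial_j\theta_i\,.
\]
By (a), for each $j\ge2$ we can choose $\theta_j$ so that $\delta L_{1j}-\partial_1\theta_j$ is $1$-free. By (a) again, we can then choose a $1$-free $\theta_1$ so that $E_{12}$ is $2$-free. With these choices every $E_{1j}$ is $1$-free.

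The coefficient of $dx^1\wedge dx^{ij}$ in $d\E=-\delta d\Lag\approx0$ gives
\[
\partial_1E_{ij}\approx\partial_iE_{1j}-\partial_jE_{1i}\,,\qquad 2\le i<j\le n\,.
\]
The right-hand side is $1$-free, so $E_{ij}\approx0$ for $2\le i<j$ by (b). The case $i=2$ now reads $\partial_2E_{1j}\approx\partial_jE_{12}$ for $j\ge3$. Its right-hand side is $2$-free, so $E_{1j}\approx0$ for $j\ge3$. Since $n>2$, we may take $j=3$, which leaves $\partial_3E_{12}\approx0$. A last use of (b) gives $E_{12}\approx0$.
\end{proof}

\section{Example: potential KdV hierarchy}\label{Section:pKdV}

From now on $n=3$, and subscripts on the fields and on $A$ and $B$ below denote total derivatives. We take the multiform of \cite{Vthesis} used in \cite[Section 3.1]{CS}:
\begin{gather*}
L_{12}=u_1u_2\,,\qquad L_{13}=u_1u_3-2u_1^3-u_1u_{111}\,,\\
L_{23}=u_{11}u_{12}-3u_1^2u_2-u_1u_{112}-u_{111}u_2\,.
\end{gather*}
With $A=u_2$ and $B=u_3-u_{111}-3u_1^2$, one finds $d\Lag=(AB_1-A_1B)\,dx^{123}$. The equations of motion are $A=B=0$.

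The construction in Proposition \ref{existence} returns the boundary form found in \cite{CS},
\[
\theta_1=-u_1\,\delta u\,,\qquad \theta_2=u_2\,\delta u\,,\qquad
\theta_3=(u_3-2u_{111}-6u_1^2)\,\delta u+u_{11}\,\delta u_1-u_1\,\delta u_{11}\,,
\]
for which $E_{12}=-2A_1\,\delta u$, $E_{13}=-2B_1\,\delta u$ and
\[
E_{23}=(2A_{111}+12u_1A_1)\,\delta u-(2A_{11}+6u_1A)\,\delta u_1+2A_1\,\delta u_{11}
-A\,\delta u_{111}-B\,\delta u_2+A\,\delta u_3\,.
\]
Formula \eqref{Ham} gives
\[
H_{12}=u_1u_2\,,\qquad H_{13}=u_1u_3-4u_1^3+u_{11}^2-2u_1u_{111}\,,\qquad
H_{23}=-3u_1^2u_2-u_{111}u_2\,.
\]
Put $R=2u_1A_{111}-2u_{11}A_{11}+6u_1^2A_1$. Computing the two sides of \eqref{offshell} separately, we get
\[
d\Ham=(AB_1-A_1B+R)\,dx^{123}\,,\qquad
\sum_vdv\wedge\E_v=\big(3(AB_1-A_1B)+R\big)\,dx^{123}\,.
\]
These differ by $2\,d\Lag$, as the theorem states.

\section{Example: a system without the closure relation}\label{Section:nonclosed}

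In the previous example both sides of \eqref{main} vanish on solutions. The factor $-2$ becomes visible when closure fails; for a $1$-form that is not closed, see \cite[Section 3.4]{V}. Take two fields $q,r$ and
\[
\Lag=(rq_1-r)\,dx^{13}+(rq_2-q)\,dx^{23}\,,\qquad
d\Lag=\big(r_1q_2-(q_1-1)(r_2+1)-1\big)\,dx^{123}\,.
\]
The equations $\delta d\Lag=0$ are $q_1=1$, $r_2=-1$ and $q_2=r_1=0$, and they are solved by $q=x^1$, $r=-x^2$. For $\omegone=r\,\delta q\wedge dx^3$ we have
\[
E_{12}=0\,,\qquad E_{13}=(q_1-1)\,\delta r-r_1\,\delta q\,,\qquad E_{23}=q_2\,\delta r-(r_2+1)\,\delta q\,,
\]
so this is a boundary form. The Hamiltonian multiform is $\Ham=r\,dx^{13}+q\,dx^{23}$, and
\[
d\Lag\approx-dx^{123}\,,\qquad d\Ham=(q_1-r_2)\,dx^{123}\approx2\,dx^{123}\,.
\]

\end{document}
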